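\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathbb H^2}

\title{Characterizing covers via lengths of simple closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p:X\to S$ and $q:Y\to S$ be finite covers of a closed oriented surface of genus at least $3$. We prove that, for a generic hyperbolic metric on $S$, the cover $q$ factors through $p$ if and only if the length of every simple closed geodesic on $X$ is a rational multiple of the length of one on $Y$. In particular, a cover is generically determined by its unmarked simple length spectrum, which answers a question of Aougab, Lahn, Loving and Miller. In genus $2$ the same statements hold up to the hyperelliptic involution, and this exception is necessary.
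\end{abstract}

\maketitle

\section{Introduction}

Scott \cite{Scott} showed that the self-intersections of any closed geodesic on a hyperbolic surface can be removed by passing to a finite cover. A fixed cover does this for some curves and not for others, and Aougab--Lahn--Loving--Xiao \cite[Theorem 1.1]{ALLX} proved that two regular covers which do it for the same curves are equivalent. Aougab--Lahn--Loving--Miller removed the regularity hypothesis \cite[Theorem 3]{ALLM} and made the result effective \cite{ALLM2}. To apply these theorems, one has to know \emph{which} curves become simple. They were motivated by a problem in which only lengths are known.

\begin{question}[{\cite[Question 2]{ALLM}}]\label{q:main}
Suppose that almost every hyperbolic metric on $S$ pulls back, along finite covers $p:X\to S$ and $q:Y\to S$, to two metrics with the same unmarked simple length spectrum. Must $p$ and $q$ be equivalent?
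\end{question}

Throughout, $S$ is a closed, connected, oriented surface of genus $g\ge2$, and covers are connected and of finite degree. We say that $q$ \emph{factors through} $p$ if it is the composition of a covering $Y\to X$ with $p$. We write $\iota:S\to S$ for the hyperelliptic involution if $g=2$, and for the identity if $g\ge3$.

Call a point $\mu$ of the Teichm\"uller space $\T(S)$ \emph{generic} if any two closed curves, primitive or not, which have the same length at $\mu$ have the same length at every point of $\T(S)$. Generic points form a residual set of full measure, which does not depend on any cover. Let $L_M(X,\mu)$ be the set of lengths, without multiplicities, of the primitive closed geodesics on $(X,p^*\mu)$ with at most $M$ self-intersections. Our main result is the following.

\begin{theorem}\label{thm:lengths}
Let $\mu\in\T(S)$ be generic. For any covers $p:X\to S$ and $q:Y\to S$, the following are equivalent.
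\begin{enumerate}
\item The cover $q$ factors through $p$ or through $\iota\circ p$.
\item Every element of $L_0(X,\mu)$ is a rational multiple of an element of $L_0(Y,\mu)$.
\item For some $M$, all but finitely many elements of $L_0(X,\mu)$ are rational multiples of elements of $L_M(Y,\mu)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:spectra}
Suppose that $q$ is equivalent to neither $p$ nor $\iota\circ p$, and let $N,M\ge0$. Then $L_N(X,\mu)\ne L_M(Y,\mu)$ for all $\mu$ in an open, dense, full measure subset of $\T(S)$.
\end{corollary}

The answer to Question \ref{q:main} is therefore yes when $g\ge3$. When $g=2$ it is no (Remark \ref{rem:genus2}), and all counterexamples come from $\iota$. Our second result concerns marked data, where no exception is needed. An \emph{elevation} of a primitive curve $\gamma\subset S$ to $X$ is a primitive curve on $X$ which projects to an iterate of $\gamma$.

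\begin{theorem}\label{thm:factor}
The cover $q:Y\to S$ factors through $p:X\to S$ if and only if there is an $M$ such that every primitive curve on $S$ with a simple elevation to $X$ has an elevation to $Y$ with at most $M$ self-intersections.
\end{theorem}

Two covers which factor through each other are equivalent. So Theorem \ref{thm:factor} contains \cite[Theorem 1.1]{ALLX} and \cite[Theorem 3]{ALLM}, and it removes the regularity hypothesis from \cite[Theorem 1.5]{ALLX}, the version for non-simple curves. Our proofs do not use these results.

\subsection{Motivation, Sunada pairs, and length twins}

Sunada's construction \cite{Sunada} gives inequivalent covers of $S$ which have the same full length spectrum over every point of $\T(S)$. Such pairs are the obvious place to test the conjecture \cite[Conjecture 1.3]{ALLX} that the simple length spectrum determines a hyperbolic surface. Baik--Choi--Kim \cite{BCK} proved the conjecture outside a meagre set of surfaces; see also Battista--Le Quellec--Souto \cite{BLS}. This does not settle the case of covers, because pulled-back metrics themselves form a meagre subset of $\T(X)$.

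Maungchang \cite{Maungchang} showed that the simple length spectra of one Sunada pair generically differ. In \cite{ALLM} this was extended to three infinite families of Sunada pairs, and Question \ref{q:main} was answered for regular covers whose fundamental groups are generated by elevations of simple curves. For arbitrary covers, \cite{ALLM2} proves an analogue in which lengths are replaced by traces in $\mathrm{SL}_n$, with $n$ large in terms of the covers. Corollary \ref{cor:spectra} treats hyperbolic lengths for all pairs of covers. We do not prove the conjecture for non-generic metrics.

The obstacle in dimension two is that distinct curves can have proportional length functions on $\T(S)$ \cite{Horowitz,Randol,Leininger}. If a curve has a simple elevation to $X$ and none to $Y$, such a \emph{length twin} may still supply the missing length on $Y$. Building on Maungchang's strategy, \cite[Proposition 4]{ALLM} shows that it is enough to find a distinguishing curve without twins. We construct such curves for every cover.

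\begin{theorem}\label{thm:curves}
For every cover $p:X\to S$ there is a sequence of primitive curves $\gamma_j$ on $S$ such that:
\begin{enumerate}
\item each $\gamma_j$ has a simple elevation to $X$;
\item a primitive curve whose length function is a rational multiple of that of $\gamma_j$ is equal to $\gamma_j$ or to $\iota(\gamma_j)$;
\item if $q:Y\to S$ does not factor through $p$, then the least self-intersection number of an elevation of $\gamma_j$ to $Y$ tends to infinity with $j$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:words} we encode certain curves on $S$ by cyclic words, and show that the length function knows which letters are adjacent. In Section \ref{sec:arcs} we build simple curves on $X$ in whose words each letter occurs in only one sheet of the cover. A twin of such a curve is then forced to lift to $X$, and in Section \ref{sec:twins} we show that its lift is too long unless it is the original curve. Section \ref{sec:proofs} completes the proofs.

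Several of the tools are adapted from earlier work. Reading a word from the extreme terms of its trace goes back to Horowitz \cite{Horowitz}; see Maloni--Series \cite{MS} for expansions in gluing parameters. Our flat surfaces are a variant of Thurston's construction from filling multicurves \cite{FLP}. Section \ref{sec:twins} uses the argument behind Dehn--Thurston coordinates \cite{PH} and the classical fact that smoothing a crossing shortens a geodesic, for which see \cite{MGT}.

\section{Preliminaries}

Here we collect the standard facts that we need, together with a lemma about pairs of pants.

\subsection{Length functions}\label{sec:length}

A \emph{curve} is a nontrivial free homotopy class of closed curves, unoriented unless we choose an orientation. Its \emph{length function} $\mu\mapsto\ell_\mu(\gamma)$ is real analytic on $\T(S)$ \cite{Buser}. Two different length functions thus agree only on a closed, nowhere dense set of measure zero. As there are countably many curves, generic points are residual and of full measure.

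When $g=2$, the class of $\iota$ is realized by an orientation-preserving isometry of every hyperbolic metric on $S$. It acts by $-1$ on $H_1(S)$ and maps each nonseparating simple closed geodesic to itself, reversing its orientation \cite{HS}.

\subsection{Foliations and laminations}\label{sec:lam}

Let $W$ be a closed hyperbolic surface. We identify measured foliations on $W$ with measured geodesic laminations by straightening leaves, and use the following facts \cite{FLP,Levitt,PH}. The measured laminations of length one form a compact set, and the intersection number $i(\cdot,\cdot)$ is continuous. A measured foliation without saddle connections straightens to a lamination with minimal and filling support. If $\lambda$ has minimal and filling support, then every nonzero measured lamination $\lambda'$ with $i(\lambda,\lambda')=0$ has the same support.

On a translation surface tiled by unit squares, the measured foliation in the direction $(\xi,1)$ depends continuously on $\xi$. It has no saddle connections if $\xi$ is irrational, and its nonsingular leaves are essential simple closed curves if $\xi$ is rational.

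\subsection{Pairs of pants}

For $u=(u_0,u_1,u_2)\in(0,\infty)^3$, let $Q(u)$ be the hyperbolic pair of pants whose boundary geodesics $\partial_0,\partial_1,\partial_2$ have lengths $2u_0,2u_1,2u_2$. An \emph{orthogeodesic} is a geodesic arc perpendicular to the boundary at both ends. Three orthogeodesics cut $Q(u)$ into two congruent right-angled hexagons: $\sigma_1$ joins $\partial_0$ to $\partial_1$, $\sigma_2$ joins $\partial_0$ to $\partial_2$, and $\sigma_0$ joins $\partial_1$ to $\partial_2$. By \cite[Theorem 2.4.1]{Buser}, their lengths $d_i=d_i(u)$ satisfy
\begin{equation}\label{eq:cos}
\cosh d_i=\frac{\cosh u_{3-i}+\cosh u_0\cosh u_i}{\sinh u_0\sinh u_i}\qquad(i=1,2)
\end{equation}
and
\begin{equation}\label{eq:sin}
\frac{\sinh d_1}{\sinh u_2}=\frac{\sinh d_2}{\sinh u_1}=\frac{\sinh d_0}{\sinh u_0}.
\end{equation}

\begin{lemma}\label{lem:shortest}
Fix $u_1=u_2$. If $u_0>u_1$ is close enough to $u_1$, then $d_1=d_2$, and every orthogeodesic of $Q(u)$ other than $\sigma_1,\sigma_2$ is strictly longer than these two.
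\end{lemma}

\begin{proof}
Suppose first that $u_0=u_1=u_2$, so that the $\sigma_i$ have a common length $d$. Any other orthogeodesic starts perpendicularly from a boundary side $I$ of one of the hexagons. It cannot meet the two adjacent sides, which are also perpendicular to $I$. It cannot end on another boundary side of this hexagon, by uniqueness of common perpendiculars. So it first reaches the side opposite $I$, at a point within $d/2$ of another boundary side $I'$. The distance from $I$ to $I'$ is $d$ and is realized only by the side joining them. Hence this initial segment is longer than $d/2$. The same holds for the final segment, so the orthogeodesic is longer than $d$.

Only finitely many orthogeodesics have length below a given bound, and a small change of $u$ distorts all their lengths by factors uniformly close to $1$. So after a small increase of $u_0$, the $\sigma_i$ are still shorter than all other orthogeodesics, and \eqref{eq:sin} gives $d_0>d_1=d_2$.
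\end{proof}

\section{Length Functions and Standard Curves}\label{sec:words}

\subsection{A family of metrics}

Put $k=2g-3$. Let $P$ be the $k$-fold cyclic cover of $Q(u)$ with monodromy $1,1,-2\in\mathbb Z/k$ around the boundary components. As $k$ is odd, $P$ has three boundary components, of lengths $2ku_i$, and has genus $g-2$. Gluing $P$ to $P'=Q(ku)$ along corresponding boundary components gives a closed surface of genus $g$, which we identify with $S$. The curves coming from $\partial_0,\partial_1,\partial_2$ are the \emph{cuffs} $a,c_1,c_2$. We can choose the identification so that $a$ is any given nonseparating simple curve.

For $i=1,2$, the \emph{seams of type $i$} are the $k$ lifts of $\sigma_i$ to $P$, of length $d_i=d_i(u)$, and the arc $\sigma_i$ of $P'$, of length $d_i'=d_i(ku)$. They all join $a$ to $c_i$. The arcs coming from $\sigma_0$ are not called seams.

Suppose that an oriented closed geodesic $\gamma$ crosses the cuffs. A lift of $\gamma$ to $\HH$ crosses a sequence of lifts of cuffs, and we join consecutive ones by their common perpendiculars. These project to a cyclic sequence of orthogeodesics, alternately in $P$ and $P'$, of lengths $b_j$. The \emph{shift} $s_j$ is the signed distance along the lifted cuff from the end of the $j$th perpendicular to the start of the next, counted positively to the left. Reversing $\gamma$ does not change the shift at a crossing.

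On a lift of each cuff, fix the foot of one lifted seam on either side, and use the shift between these feet as a twist parameter. This gives parameters $t=(t_0,t_1,t_2)\in\mathbb R^3$ for $a,c_1,c_2$, and hence a family of points of $\T(S)$ parametrized by $(u,t)$. For any curve, $b_j$ depends only on $u$, and $s_j$ is the relevant $t_i$ plus a function of $u$. Along a lift of $a$, the feet of the seams are spaced $u_0$ apart on the side of $P$ and $ku_0$ apart on the side of $P'$. Along a lift of $c_i$ the spacings are $2u_i$ and $2ku_i$. So a shift between two seams has the form
\[
t_0+mu_0\ \text{ along } a,\qquad t_i+2nu_i\ \text{ along } c_i,
\]
where the integers $m$ and $n$ do not depend on $(u,t)$.

Write $T_i=e^{-t_i}$ and
\[
\Theta(b)=\begin{pmatrix}1&\tanh(b/2)\\ \tanh(b/2)&1\end{pmatrix},\qquad
Z_\gamma=\tr\prod_j\Theta(b_j)\diag(1,e^{-s_j}).
\]
For fixed $u$, the function $Z_\gamma$ is a polynomial in $T_0,T_1,T_2$.

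\begin{lemma}\label{lem:trace}
The length function of a curve $\gamma$ determines how many times it crosses each cuff. If it crosses some cuff, then the length function also determines $\prod_j\cosh(b_j/2)$ and $Z_\gamma$.
\end{lemma}

\begin{proof}
If $\gamma$ crosses no cuff, its length does not depend on $t$. Otherwise, carry a frame along the perpendiculars and the cuffs by parallel transport. Moving forward by $b$ is given by the matrix $\cosh(b/2)\Theta(b)$, and moving to the left by $s$ is given by $\diag(e^{s/2},e^{-s/2})$. All entries are nonnegative, so
\[
2\cosh\frac{\ell(\gamma)}2=\Big(\prod_j\cosh\frac{b_j}2\Big)\,e^{\frac12\sum_j s_j}\,Z_\gamma .
\]
For fixed $u$ this is a Laurent polynomial in the $e^{t_i/2}$, with highest and lowest terms $\prod_j\cosh(b_j/2)\,e^{\pm\frac12\sum s_j}$. The exponents of the highest term are the crossing numbers. The product of the two terms is $\prod_j\cosh^2(b_j/2)$, and division by the highest term gives $Z_\gamma$.
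\end{proof}

\subsection{Words and transitions}

A curve is \emph{standard} if it crosses the cuffs and all of its orthogeodesics are seams. Its crossings then alternate between $a$ and $c_1\cup c_2$, and we orient it so that it always crosses $a$ from $P'$ to $P$.

A \emph{letter of type $i$} is a pair $x=(i,n)\in\{1,2\}\times\mathbb Z$. It stands for the path which leaves $a$ along a seam of type $i$ in $P$, shifts by $t_i+2nu_i$ along $c_i$, and returns to $a$ along the seam of type $i$ in $P'$. There is exactly one such path, because $P'$ has only one seam of type $i$. Different letters are non-homotopic arcs in $S$ cut along $a$, since the two lifts of $a$ joined by a lift of the path determine the perpendiculars and the shift.

A standard curve $\gamma$ has a cyclic \emph{word} $x_1,m_1,x_2,m_2,\dots,x_J,m_J$, where $t_0+m_ju_0$ is the shift between the letters $x_j$ and $x_{j+1}$. The word determines the curve. We call the triples $(x_j,m_j,x_{j+1})$ the \emph{transitions} of $\gamma$, and let $\nu_\gamma(x,m,x')$ be the number of occurrences of $(x,m,x')$. The \emph{reverse} of $(x,m,x')$ is $(x',m,x)$.

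\begin{lemma}\label{lem:standard}
A curve $\gamma'$ with the same length function as a standard curve $\gamma$ is standard, and has the same number of letters.
\end{lemma}

\begin{proof}
Let $\gamma$ have $J$ letters. By Lemma \ref{lem:trace}, $\gamma'$ also has $J$ orthogeodesics in $P$ and $J$ in $P'$. Choose $u$ so that Lemma \ref{lem:shortest} applies to both $Q(u)$ and $Q(ku)$. Orthogeodesics of $P$ project to orthogeodesics of $Q(u)$ of the same length. So in each of $P$ and $P'$, the shortest orthogeodesics are exactly the seams. Since $\prod_j\cosh(b_j/2)$ is the same for both curves, every orthogeodesic of $\gamma'$ is a seam.
\end{proof}

We now expand $Z_\gamma$ in the variable $T_0$. Put $\varepsilon=e^{-u_0}$, $\theta_i=\tanh(d_i/2)$ and $\theta_i'=\tanh(d_i'/2)$. For a letter $x=(i,n)$, put $y_x=T_ie^{-2nu_i}$ and $z_x=\theta_i\theta_i'y_x$. Then
\[
\Theta(d_i)\diag(1,y_x)\Theta(d_i')=(1+z_x)\begin{pmatrix}1&f_x\\ h_x&f_xh_x+\delta_x\end{pmatrix},
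\]
where
\[
f_x=\frac{\theta_i'+\theta_iy_x}{1+z_x},\qquad h_x=\frac{\theta_i+\theta_i'y_x}{1+z_x},\qquad
\delta_x=\frac{(1-\theta_i^2)(1-\theta_i'^{\,2})\,y_x}{(1+z_x)^2}.
\]
These functions are positive. In terms of $\varphi_x=(1-z_x)/(1+z_x)$,
\begin{equation}\label{eq:fh}
f_x=\frac{\cosh d_i'-\varphi_x}{\sinh d_i'},\qquad h_x=\frac{\cosh d_i-\varphi_x}{\sinh d_i}.
\end{equation}

Let $\gamma$ be standard with $J\ge3$ letters. In $Z_\gamma$, the matrices of $x_j$ and $x_{j+1}$ are separated by $\diag(1,T_0\varepsilon^{m_j})$. After dividing by $\prod_j(1+z_{x_j})$, we expand the trace according to the set of positions $j$ at which the second diagonal entry is used. A single position $j$ contributes $T_0w_j$, where $w_j=\varepsilon^{m_j}f_{x_j}h_{x_{j+1}}$. Two positions $j,j'$ contribute $T_0^2w_jw_{j'}$, with one additional term involving $\delta$ if they are adjacent. Thus
\begin{equation}\label{eq:expand}
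\frac{Z_\gamma}{Z_\gamma|_{T_0=0}}=1+W_1T_0+\Big(W_2+\tfrac12W_1^2-\tfrac12\sum_jw_j^2\Big)T_0^2+O(T_0^3),
\end{equation}
where
\[
W_1(\gamma)=\sum_jw_j,\qquad W_2(\gamma)=\sum_j\varepsilon^{m_{j-1}+m_j}f_{x_{j-1}}\delta_{x_j}h_{x_{j+1}}.
\]

\begin{proposition}\label{prop:transitions}
Let $\gamma$ and $\gamma'$ be standard curves with at least three letters and the same length function, and let $\Delta=\nu_{\gamma'}-\nu_\gamma$.
\begin{enumerate}[\upshape(a)]
\item $\Delta(x,m,x')+\Delta(x',m,x)=0$ for all $x,m,x'$.
\item If $g\ge3$, then $\sum_{x'}\Delta(x,m,x')=\sum_{x'}\Delta(x',m,x)=0$ for all $x,m$.
\item If $g=2$, then $W_2(\gamma')=W_2(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D(x,x')=\sum_m\Delta(x,m,x')\varepsilon^m$, a function of $u_0$ alone. It is enough to prove (a) and (b) for $D$, since we can then compare coefficients of $\varepsilon^m$. By Lemma \ref{lem:trace} and \eqref{eq:expand}, the two curves have the same $W_1$, so
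\begin{equation}\label{eq:W1}
\sum_{x,x'}D(x,x')f_xh_{x'}=0.
\end{equation}
For fixed $u$, this is an identity of rational functions of $T_1,T_2$. If $x$ has type $i$, then $\varphi_x$ is a function of $T_i$ with a single simple pole, at $z_x=-1$. Different letters of type $i$ have different poles.

Suppose first that $x$ has type $1$ and $x'$ has type $2$. Take the residue of \eqref{eq:W1} at the pole of $\varphi_x$ and then at that of $\varphi_{x'}$. By \eqref{eq:fh},
\[
\frac{D(x,x')}{\sinh d_1'\sinh d_2}+\frac{D(x',x)}{\sinh d_2'\sinh d_1}=0,
\]
and by \eqref{eq:sin} this says that
\[
D(x,x')+D(x',x)\,\frac{\sinh u_1\,\sinh ku_2}{\sinh ku_1\,\sinh u_2}=0.
\]
If $k>1$, the fraction is a nonconstant function of $u_1$, so $D(x,x')=D(x',x)=0$. If $k=1$, then $D(x,x')+D(x',x)=0$, and also $f=h$. In either case the terms of \eqref{eq:W1} with letters of different types sum to zero.

What remains of \eqref{eq:W1} is a function of $T_1$ plus a function of $T_2$, so neither of these has a pole. Fix $x=(i,n)$, and let $x'=(i,n')$ range over letters of the same type. The absence of a double pole at $z_x=-1$ gives $D(x,x)=0$. At this point $\varphi_{x'}=\coth((n'-n)u_i)$ for $x'\neq x$, so the vanishing of the residue gives
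\begin{equation}\label{eq:residue}
\cosh d_i\sum_{x'}D(x,x')+\cosh d_i'\sum_{x'}D(x',x)=\sum_{x'\ne x}E(x,x')\coth((n'-n)u_i),
\end{equation}
where $E(x,x')=D(x,x')+D(x',x)$.

The right side does not depend on $u_{3-i}$. By \eqref{eq:cos}, $\cosh d_i$ and $\cosh d_i'$ are nonconstant affine functions of $\cosh u_{3-i}$ and $\cosh ku_{3-i}$ respectively. If $k>1$, both sums on the left must therefore vanish. Together with the case of different types, this proves (b). If $k=1$, then $d_i=d_i'$ and the two sums add to zero. In both cases, the two sides of \eqref{eq:residue} are zero.

Suppose that the symmetric function $E$ is not identically zero on letters of type $i$. Choose $x=(i,n)$ with $n$ least such that $E(x,x')\not\equiv0$ for some $x'$ of type $i$. Then \eqref{eq:residue}, for a suitable fixed $u_0$, is a nontrivial linear relation among the functions $\coth(ru_i)$ with $r\ge1$. There is no such relation: if $r$ is the largest index which occurs, only the corresponding term has a pole at $u_i=\pi\sqrt{-1}/r$. This proves (a).

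Finally, if $g=2$ then $f=h$, so (a) shows that $\sum_jw_j^2$ is the same for both curves. Part (c) now follows from \eqref{eq:expand}.
\end{proof}

\section{Finite Covers and Filling Arcs}\label{sec:arcs}

In this section and the next, $p:X\to S$ is a fixed cover of degree at least $2$.

\begin{lemma}\label{lem:disconnected}
Some nonseparating simple curve on $S$ has disconnected preimage in $X$.
\end{lemma}

\begin{proof}
Let $U,V\in\pi_1(S)$ be simple loops which cross once, at the basepoint. If the preimage of $U$ is connected, then $U$ acts transitively on the fiber, so $U^nV$ fixes a point of the fiber for some $n$. This curve is the image of $V$ under a power of the Dehn twist about $U$, so it is simple and nonseparating. Its preimage is disconnected.
\end{proof}

We take $a$ to be such a curve and put $A=p^{-1}(a)$. Let $V_0,V_1,V_2$ be the sets of components of $A$, $p^{-1}(c_1)$, $p^{-1}(c_2)$.

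\subsection{Arcs with distinct letters}

Let $\mathcal D$ be the directed graph with vertex set $V_0\sqcup V_1\sqcup V_2$ whose edges are the lifts of the seams. A lift of a seam of type $i$ is directed from $V_0$ to $V_i$ if the seam lies in $P$, and from $V_i$ to $V_0$ if it lies in $P'$. Recall that a directed graph is \emph{strongly connected} if there is a directed path from any vertex to any other.

\begin{lemma}\label{lem:select}
There is a strongly connected subgraph of $\mathcal D$, containing all the vertices, in which each vertex of $V_1$ has exactly one outgoing edge and each vertex of $V_2$ has exactly one incoming edge.
\end{lemma}

\begin{proof}
We use two properties of $\mathcal D$.
\begin{enumerate}[(i)]
\item If no edge of type $i$ leaves a set of vertices, then no edge of type $i$ enters it.
\item Any two in-neighbors of a vertex of $V_2$ are joined by an undirected path of edges of type $1$. Any two out-neighbors of a vertex of $V_1$ are joined by an undirected path of edges of type $2$.
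\end{enumerate}
For (i), give weight $1$ to edges over $P$ and weight $k$ to edges over $P'$. At each vertex, the incoming and outgoing edges of type $i$ then have the same total weight. For (ii), the two neighbors bound the same component of $p^{-1}(P)$ or of $p^{-1}(P')$. This component covers a pair of pants, which deformation retracts onto $\partial_0\cup\sigma_i\cup\partial_i$ for either value of $i$. The preimage of that set in the component is therefore connected. The same observation and the connectedness of $X$ show that $\mathcal D$ is connected. By (i), it is strongly connected.

Call a nonempty subgraph $R$ \emph{good} if it is strongly connected and its vertices satisfy the conditions in the statement. An embedded directed cycle is good. Let $R$ be a good subgraph with as many vertices as possible. Let $O$ be the set of vertices outside $R$ which can be reached by a directed path that starts at a vertex of $R\setminus V_1$ and does not return to $R$.

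No edge goes from $O$ to $R\setminus V_2$. Otherwise there would be a directed path from $R\setminus V_1$ to $R\setminus V_2$ with at least one interior vertex, whose interior vertices are distinct and outside $R$. Adding it to $R$ would give a larger good subgraph. So every edge leaving $O$ ends in $R\cap V_2$ and has type $2$. By (i), no edge of type $1$ joins $O$ to its complement in either direction. A vertex of $R\cap V_2$ has an in-neighbor in $R$, so by (ii) it has none in $O$. Thus no edge leaves $O$, and strong connectivity gives $O=\emptyset$.

It follows that every edge leaving the vertex set of $R$ starts in $V_1$ and has type $1$. By (i), no edge of type $2$ joins this set to its complement. A vertex of $R\cap V_1$ has an out-neighbor in $R$, so by (ii) all its out-neighbors are in $R$. Hence no edge leaves the vertex set of $R$, and $R$ contains every vertex.
\end{proof}

\begin{proposition}\label{prop:arcs}
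There is a finite set $\A$ of lifts of letters to $X$ such that:
\begin{enumerate}
\item different elements of $\A$ are lifts of different letters;
\item in $X$ cut along $A$, the elements of $\A$ are homotopic to disjoint simple arcs whose complementary regions are disks;
\item the directed graph with vertex set $V_0$ and edge set $\A$ is strongly connected.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $c\in V_1\cup V_2$, Lemma \ref{lem:select} selects one lifted seam on one side of $c$. This is the side over $P'$ if $c\in V_1$, and the side over $P$ if $c\in V_2$. We \emph{retain} the selected seam and all the lifted seams on the other side of $c$, say $r_c$ of them.

The retained seams cut $p^{-1}(P)$ into disks. Indeed, the complement of $\sigma_1$ in a pair of pants is an annulus around $\partial_2$. So the lifted seams of type $1$, all of which are retained, cut $p^{-1}(P)$ into annuli, one for each $c\in V_2$. The seam selected at $c$ cuts this annulus into a disk. The same holds for $p^{-1}(P')$ with the types exchanged.

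In the universal cover of a collar of $c$, fix one lift of the selected seam and $r_c+1$ consecutive lifts of seams on the other side. Joining the first to each of the others gives a \emph{fan} of $r_c+1$ lifts of letters. Their shifts are different, so their letters are different. By moving the consecutive seams far enough along the lift of $c$, we arrange that fans at different $c$ have no letter in common. Let $\A$ be the union of the fans. Then (1) holds.

Inside the collar of $c$, draw the fan as $r_c+1$ arcs with disjoint interiors, from one point on one boundary circle to $r_c$ points on the other. The first and last arcs differ by a full twist. They cut the collar into triangles, each with exactly one side on the boundary of the collar. Outside the collars the arcs follow retained seams. Each seam meets only one collar, so arcs which share a seam can be pushed apart in the order given by their fan. A complementary region is then one of the disks found above, with triangles attached along single sides, and thin strips attached to those along single sides. It is a disk, which proves (2).

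Every edge of the subgraph in Lemma \ref{lem:select} is retained. So each directed path of length two in that subgraph from $V_0$ to $V_0$ is followed by an element of $\A$. This proves (3).
\end{proof}

From now on we identify an arc in $\A$ with its letter. It is a \emph{loop} if it starts and ends on the same component of $A$.

\subsection{A square-tiled structure}\label{sec:flat}

By Proposition \ref{prop:arcs}(3), every non-loop lies in a directed cycle of non-loops. Summing such cycles gives positive integer weights on the non-loops, with equal incoming and outgoing totals at each $v\in V_0$. These totals are nonzero, because $|V_0|\ge2$. Give each loop weight $1$, and scale the other weights so that the total weight $C_v$ of the arcs starting at $v$ exceeds $3|\A|^2$ for every $v$.

For each $v\in V_0$, take a Euclidean cylinder $(\mathbb R/C_v\mathbb Z)\times[0,1]$. Divide its bottom into intervals with integer endpoints, one for each arc ending at $v$, with the cyclic order of the arcs and with lengths equal to their weights. Divide its top in the same way using the arcs starting at $v$. Rotate the top by an integer so that no endpoint on the top is within horizontal distance $1$ of an endpoint on the bottom. This is possible because at most $3|\A|^2$ rotations are excluded.

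For each $x\in\A$, glue its two intervals by a translation to form an interval $I_x$. The result is a translation surface tiled by unit squares. By Proposition \ref{prop:arcs}(2), we can identify it with $X$ so that the cores of the cylinders are the components of $A$, and $x$ is the class of an arc from core to core through $I_x$. The complementary disks correspond to the endpoints of the intervals. We remain free to change this identification by Dehn twists about components of $A$.

Let $\mathcal F_\xi$ be the foliation in the direction $(\xi,1)$, for $0<\xi<1$. A nonsingular leaf follows a sequence of arcs of $\A$. Each time it crosses the cylinder of $v$, from $I_x$ to $I_{x'}$, it determines a transition $(x,m,x')$, where $m$ records the homotopy class of the crossing. We say that this transition is \emph{located at $v$}. Let $\E$ be the finite set of all these transitions. It does not depend on $\xi\in(0,1)$. Our choice of rotations gives the following.

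\begin{enumerate}
\item[(T1)] A loop is the first letter of exactly one transition in $\E$, and the last letter of exactly one. In both of these, the other letter is not a loop.
\end{enumerate}

Indeed, leaves through the interval $[j,j+1]$ of a loop on the bottom of a cylinder reach the top in $(j,j+2)$. This set contains no endpoint, so it lies in a single interval of length greater than $1$. Loops on the top are treated in the same way.

Choose integers $B$ and $M_v$ such that $M_v\le m\le M_v+B$ for all transitions located at $v$. A Dehn twist about $v$ adds $\pm2k\deg(p|_v)$ to each of these values of $m$ and changes nothing else. So we can make the $M_v$ increase as rapidly as we wish while keeping $\A$ and $B$ fixed. In particular, we arrange the following.

\begin{enumerate}
\item[(T2)] The integer $m$ of a transition in $\E$ determines where it is located.
\end{enumerate}

If $\E$ contained a transition together with its reverse, both would be located at the same $v$ by (T2). Both letters would then be loops, contrary to (T1). Hence:

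\begin{enumerate}
\item[(T3)] The reverse of a transition in $\E$ is not in $\E$.
\end{enumerate}

When $g=2$ we need one more condition. Specialize to $u_1=u_2=1$, $t_1=0$, $t_2=1$. Then the $y_x$ are distinct positive constants, and $d_1,d_2,d_1',d_2'$ have a common value $d$, with $\cosh d=\coth(1)(1+\varepsilon)/(1-\varepsilon)$. So $\theta=\tanh(d/2)$ is an analytic function of $\varepsilon$ near $0$, with $0<\theta(0)<1$. It follows that $\delta_x$ and
\[
f_x=h_x=\frac{\theta(1+y_x)}{1+\theta^2y_x}
\]
are analytic at $\varepsilon=0$. The numbers $f_x(0)$ are positive, and they are distinct because this expression is strictly increasing in $y_x$.

Let $\mathcal V$ be the real span of the germs $\varepsilon^jf_{x'}\delta_xf_{x''}$ with $0\le j\le2B$ and $x,x',x''\in\A$. It is finite-dimensional, so there is a bound on the order of vanishing at $0$ of its nonzero elements. We choose the $M_v$ so that the sums $M_v+M_{v'}$ for different unordered pairs differ by more than this bound. Comparing orders at $0$ gives:

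\begin{enumerate}
\item[(T4)] If $g=2$, the spaces $\varepsilon^{M_v+M_{v'}}\mathcal V$ are linearly independent, where $\{v,v'\}$ ranges over unordered pairs in $V_0$ and $v=v'$ is allowed.
\end{enumerate}

\section{Closed Leaves and Length Twins}\label{sec:twins}

Let $\alpha$ be a nonsingular leaf of $\mathcal F_\xi$ for a rational $\xi\in(0,1)$. Fix $r\ge3$ and let $\gamma=p(\alpha)^r$. This is a standard curve with at least three letters, and its transitions lie in $\E$. Let $\gamma'$ be any curve with the same length function. It is standard by Lemma \ref{lem:standard}. We will show that $\gamma'$ is $\gamma$ or $\iota(\gamma)$. Proposition \ref{prop:transitions}(a) determines its transitions up to reversal, and the first step is to remove this ambiguity.

\begin{lemma}\label{lem:forward}
After replacing $\gamma'$ by $\iota(\gamma')$ if necessary, $\nu_{\gamma'}=\nu_\gamma$.
\end{lemma}

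\begin{proof}
By Proposition \ref{prop:transitions}(a) and (T3), each transition of $\gamma'$ either lies in $\E$ or has its reverse in $\E$, but not both. Call it \emph{forward} or \emph{backward} accordingly. By the same two facts, it suffices to make all transitions forward.

Suppose that $g\ge3$ and that $(x,m,x')$ is a backward transition of $\gamma'$. Let its reverse be located at $v$, so that $x'$ ends at $v$ and $x$ starts at $v$. By Proposition \ref{prop:transitions}(b), $\gamma$ has transitions of the forms $(x,m,\ast)$ and $(\ast,m,x')$. These are located at $v$ by (T2), so $x$ ends at $v$ and $x'$ starts at $v$. Both letters are thus loops, contrary to (T1).

Now suppose that $g=2$. The \emph{flanks} of the letter $x_j$ in a word are the pairs $(m_{j-1},x_{j-1})$ and $(m_j,x_{j+1})$. A flank $(m,x')$ of an occurrence of $x$ is \emph{incoming} if $(x',m,x)\in\E$, and \emph{outgoing} if $(x,m,x')\in\E$. Its location is that of this transition. By Proposition \ref{prop:transitions}(a), the multiset of flanks of all occurrences of $x$ is the same in $\gamma'$ as in $\gamma$. In $\gamma$, each occurrence has one flank of each kind. So in $\gamma'$, the number $\rho_x$ of occurrences of $x$ with two incoming flanks equals the number with two outgoing flanks.

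We claim that every $\rho_x$ is zero. Specialize the parameters as for (T4), and give the flank $(m,x')$ the value $\varepsilon^mf_{x'}$. An occurrence of $x$ contributes to $W_2$ the product of $\delta_x$ with the values of its two flanks. If the flanks are located at $v$ and $v'$, this product lies in $\varepsilon^{M_v+M_{v'}}\mathcal V$. By Proposition \ref{prop:transitions}(c) and (T4), the occurrences whose two flanks have the same location contribute the same total for $\gamma'$ as for $\gamma$. We compare these totals letter by letter.

If $x$ is not a loop, its incoming and outgoing flanks have different locations. It therefore contributes nothing for $\gamma$, and $2\rho_x$ positive terms for $\gamma'$. If $x$ is a loop at $v$, then by (T1) it has one possible incoming flank $(m',x')$ and one possible outgoing flank $(m'',x'')$. Its contribution for $\gamma'$ minus its contribution for $\gamma$ is
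\[
\rho_x\,\delta_x\,\big(\varepsilon^{m'}f_{x'}-\varepsilon^{m''}f_{x''}\big)^2.
\]
Here $x'$ is a non-loop ending at $v$ and $x''$ is a non-loop starting at $v$, so $x'\ne x''$. As $f_{x'}(0)$ and $f_{x''}(0)$ are distinct and positive, the square is positive for small $\varepsilon>0$. For such $\varepsilon$, each letter gives a nonnegative difference, which is positive if $\rho_x>0$. The claim follows.

Consequently, consecutive transitions of $\gamma'$ are both forward or both backward. So either all are forward or all are backward. The isometry $\iota$ preserves each cuff, exchanges $P$ and $P'$, and preserves shifts. Hence $\iota(\gamma')$ is standard, and its word is that of $\gamma'$ read backwards. One of the two curves has only forward transitions.
\end{proof}

Let $\mathcal G$ be the directed graph with vertex set $\A$ and edge set $\E$. We draw it in $X$ by placing the vertex $x$ at the midpoint of $I_x$, and drawing each edge as a straight segment across its cylinder in the appropriate homotopy class. In the universal cover of a cylinder, the leaves match the bottom with the top in an order-preserving way. So these segments have disjoint interiors, and $\mathcal G$ is embedded. A closed directed path in $\mathcal G$ projects to the standard curve with the corresponding word.

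A \emph{family} is a finite collection of closed directed paths in $\mathcal G$, with repetitions allowed, which together traverse each edge $(x,m,x')$ exactly $\nu_\gamma(x,m,x')$ times. There are finitely many families. Fix one of our hyperbolic metrics on $S$ and pull it back to $X$. The \emph{length} of a family is the total length of its geodesic representatives.

\begin{lemma}\label{lem:minimal}
A family of least length consists of iterates of $\alpha$ and has length $r\ell(\alpha)$.
\end{lemma}

\begin{proof}
We first show that the geodesics of such a family have no transverse crossings. Suppose that two of their lifts cross at $z\in\HH$. The corresponding lifts of paths in $\mathcal G$ have linked endpoints, so they meet. As $\mathcal G$ is embedded, they share a vertex. We use it as a basepoint to identify closed paths with deck transformations.

Suppose that the lifts come from different members $U,V$ of the family. The axes of $U$ and $V$ cross at $z$, so
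\[
\ell(UV)\le d(V^{-1}z,Uz)<d(V^{-1}z,z)+d(z,Uz)=\ell(U)+\ell(V).
\]
Replacing $U$ and $V$ by their concatenation gives a shorter family, a contradiction.

Suppose instead that they come from the same member. Being distinct, they pass through the common vertex at different positions along this closed path. So the path is a concatenation of two closed directed paths $U$ and $V$, and the geodesics crossing at $z$ are the axes of $UV$ and $VU$. Since $U$ carries the second axis to the first, the points $z$, $Uz$, $UVz$ all lie on the axis of $UV$.

To find their order, let $\hgt:\HH\to\mathbb Z$ count signed crossings with lifts of $A$ from a basepoint. On a lift of $A$, use the value on its positive side. Each of $U$ and $V$ increases $\hgt$ by the number of edges in its path, and $\hgt$ is nondecreasing along the axis of $UV$. So $Uz$ lies strictly between $z$ and $UVz$, and
\[
\ell(UV)=d(z,Uz)+d(z,Vz)\ge\ell(U)+\ell(V).
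\]
Equality would put $z$ and $Uz$ on the axis of $U$. Then $U$ would preserve the axis of $UV$, and the two crossing axes would coincide. So the inequality is strict, and splitting the member into $U$ and $V$ gives a shorter family, again a contradiction.

The members of a shortest family are therefore iterates of simple closed geodesics, any two of which are disjoint or equal. Replace each $j$th iterate by $j$ parallel copies. This gives an embedded multicurve with the same numbers of transitions as $r$ parallel copies of $\alpha$.

Outside a collar of $A$, these two multicurves are systems of disjoint arcs, with the same number of arcs in each homotopy class. After an isotopy they agree there. In the collar of $v\in V_0$, lift to the universal cover and number the endpoints on each side by $\mathbb Z$, in order. Each multicurve joins the $j$th endpoint on one side to the $(j+\tau)$th on the other, for some integer $\tau$. Increasing $\tau$ by one changes the sum of the shifts along $v$ by the length of $v$, always with the same sign. The sum of the shifts is determined by the numbers of transitions, so $\tau$ is the same for both multicurves. Hence they are isotopic.
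\end{proof}

\begin{proposition}\label{prop:twins}
The curve $\gamma'$ is equal to $\gamma$ or to $\iota(\gamma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:forward}, we may assume that $\nu_{\gamma'}=\nu_\gamma$. The word of $\gamma'$ then describes a closed directed path in $\mathcal G$ which projects to $\gamma'$. This single path is a family, of length $\ell(\gamma')=\ell(\gamma)=r\ell(\alpha)$. By Lemma \ref{lem:minimal} it has least length, and so it represents $\alpha^r$. Thus $\gamma'=\gamma$.
\end{proof}

\section{Finite Covers and Simple Lengths}\label{sec:proofs}

We can now prove the results of the introduction. The curves of Theorem \ref{thm:curves} will come from closed leaves whose directions converge to an irrational direction. Proposition \ref{prop:twins} rules out twins. For the last assertion, we show that a bound on self-intersections in $Y$ forces a conjugate of $\pi_1(Y)$ to preserve the limiting lamination, and that only elements of $\pi_1(X)$ can do so.

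\begin{proof}[Proof of Theorem \ref{thm:curves}]
Suppose first that $\deg p=1$. Then (3) is vacuous, and we take every $\gamma_j$ to be a fixed nonseparating simple curve $a$. Any simple curve equal to or disjoint from $a$ can be pinched while the length of $a$ stays bounded. By the collar lemma, a curve whose length function is proportional to that of $a$ crosses none of these curves. It is therefore an iterate of $a$, which gives (2).

Now let $\deg p\ge2$, and use the construction of Section \ref{sec:arcs}. Choose distinct rational numbers $\xi_j\in(0,1)$ converging to an irrational number $\xi\in(0,1)$. Let $\alpha_j$ be a nonsingular leaf of $\mathcal F_{\xi_j}$, and let $\gamma_j$ be the primitive curve of which $p(\alpha_j)$ is an iterate. Then (1) holds. If the length function of a primitive curve $\eta$ is a rational multiple of that of $\gamma_j$, then $\eta^s$ and $p(\alpha_j)^r$ have the same length function for some $s\ge1$ and $r\ge3$. Proposition \ref{prop:twins} and the uniqueness of primitive roots give (2).

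To prove (3), suppose that along a subsequence $\gamma_j$ has an elevation $\beta_j$ to $Y$ with at most $M$ self-intersections. Write $S=\HH/\Gamma$ and $X=\HH/H$ with $H\le\Gamma$, and choose a lift $\widetilde\alpha_j\subset\HH$ of the geodesic representative of $\alpha_j$. The group $\pi_1(Y)$ has finitely many conjugates in $\Gamma$. After passing to a further subsequence, there is therefore one conjugate $K$ such that each $\widetilde\alpha_j$ projects to a closed geodesic of $\HH/K\cong Y$ with at most $M$ self-intersections. We will show that $K\le H$, which means that $q$ factors through $p$.

Let $W$ be the quotient of $\HH$ by a finite index normal subgroup of $\Gamma$ contained in $H\cap K$. Pull the square-tiled structure and its foliations back from $X$ to $W$. Let $\lambda$ be the minimal filling geodesic lamination on $W$ obtained from $\mathcal F_\xi$. The image $\omega_j$ of $\widetilde\alpha_j$ in $W$ is a simple closed geodesic isotopic to a leaf of $\mathcal F_{\xi_j}$. These curves are distinct, since their periods point in different directions, and so $\ell(\omega_j)\to\infty$. Pass to a subsequence for which $\omega_j/\ell(\omega_j)$ converges to a measured lamination $\omega\neq0$. As $i(\omega_j,\mathcal F_{\xi_j})=0$, we have $i(\omega,\mathcal F_\xi)=0$. By Section \ref{sec:lam}, the support of $\omega$ is $\lambda$.

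Let $\kappa\in K$, acting on $W$ as a deck transformation. The geodesics $\omega_j$ and $\kappa\omega_j$ have the same image in $\HH/K$, so each crossing between them is a lift of a self-crossing of that image. Hence $i(\omega_j,\kappa\omega_j)$ is bounded independently of $j$. Dividing by $\ell(\omega_j)^2$ gives $i(\omega,\kappa\omega)=0$, so $\kappa\lambda=\lambda$. Thus $\kappa$ preserves the preimage $\widetilde\lambda$ of $\lambda$ in $\HH$.

Suppose that a leaf of $\widetilde\lambda$ crosses two lifts $\widetilde a,\widetilde a'$ of $a$ consecutively. We claim that they are joined by a lift of an arc of $\A$. This holds by construction for straightenings of nonsingular leaves of $\mathcal F_\xi$. It holds in general because those are dense in $\widetilde\lambda$, and crossing two given geodesics is an open condition.

Fix such a pair $(\widetilde a,\widetilde a')$, ordered by the direction of the arc. The pair $(\kappa\widetilde a,\kappa\widetilde a')$ is also crossed consecutively by a leaf of $\widetilde\lambda$, so it too comes from an arc of $\A$. The two arcs project to the same letter, and by Proposition \ref{prop:arcs}(1) they are the same arc of $X$. So some $\kappa'\in H$ carries $(\widetilde a,\widetilde a')$ to $(\kappa\widetilde a,\kappa\widetilde a')$. Only the identity of $\Gamma$ preserves each of two distinct geodesics, and therefore $\kappa=\kappa'\in H$.
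\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Elevations of simple curves are simple, so if $q$ factors through $p$ we may take $M=0$. If it does not, the curves of Theorem \ref{thm:curves} show that no $M$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lengths}]
The metrics induced on $X$ by $p$ and by $\iota\circ p$ are isometric. So under (1) there is a locally isometric covering $Y\to X$. An elevation of a simple closed geodesic along it is simple, and its length is an integer multiple of the original length. This gives (2), and (2) implies (3).

Suppose that (3) holds and (1) fails, so that neither $q$ nor $\iota\circ q$ factors through $p$. Let $\gamma_j$ be as in Theorem \ref{thm:curves}, with simple elevations $\alpha_j$ to $X$. By Theorem \ref{thm:curves}(3), no curve occurs infinitely often in this sequence, so $\ell_{p^*\mu}(\alpha_j)\to\infty$. For all large $j$, this length is thus a rational multiple of the length of a primitive geodesic $\beta_j$ on $Y$ with at most $M$ self-intersections.

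Let $\eta_j$ be the primitive curve of which $q(\beta_j)$ is an iterate. Some iterates of $\eta_j$ and $\gamma_j$ have the same length at $\mu$. Since $\mu$ is generic, they have the same length function. By Theorem \ref{thm:curves}(2), $\eta_j$ is $\gamma_j$ or $\iota(\gamma_j)$. So $\beta_j$ is an elevation of $\gamma_j$ along $q$ or along $\iota\circ q$. For large $j$, this contradicts Theorem \ref{thm:curves}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectra}]
If each cover factored through the other up to $\iota$, they would have the same degree, and $q$ would be equivalent to $p$ or to $\iota\circ p$. By symmetry we may therefore assume that $q$ factors through neither $p$ nor $\iota\circ p$. Applying Theorem \ref{thm:lengths} at one generic point gives a simple curve $\alpha$ on $X$ such that none of the analytic functions
\[
\mu\longmapsto\ell_{p^*\mu}(\alpha)-\ell_{q^*\mu}(\beta)
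\]
vanishes identically, where $\beta$ ranges over the primitive curves on $Y$ with at most $M$ self-intersections. On a compact subset of $\T(S)$ all lengths vary by a bounded factor, so only finitely many of these functions have a zero there. The union of their zero sets is thus closed, nowhere dense, and of measure zero. Outside it, the length of $\alpha$ belongs to $L_N(X,\mu)$ and not to $L_M(Y,\mu)$.
\end{proof}

\begin{remark}\label{rem:genus2}
The involution cannot be omitted when $g=2$. The group $\pi_1(S)$ surjects onto a free group of rank two, so it admits a surjection $\rho$ onto the affine group of the field $\mathbb F_5$. The action on $\mathbb F_5$ defines a cover $p$ of degree $5$. Suppose that $\iota\circ p$ were equivalent to $p$. Then $\rho\circ\iota_*$ and $\rho$ would be conjugate by a permutation of $\mathbb F_5$. This permutation normalizes the group of translations, so it is affine. The linear part $\chi:\pi_1(S)\to\mathbb F_5^\times$ of $\rho$ would therefore satisfy $\chi\circ\iota_*=\chi$. But $\chi\circ\iota_*=\chi^{-1}$, and $\chi$ has order $4$. So $p$ and $\iota\circ p$ are inequivalent, although they pull every hyperbolic metric on $S$ back to isometric metrics.
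\end{remark}

\end{document}
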